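\documentclass[12pt,twoside]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\def\R{{\mathbb R}}
\def\B{{\mathcal B}}
\def\HS{{\R^{n+1}_+}}

\title[Rigidity for boundary quasilinear phase transitions]{A short proof of a rigidity result\\ for boundary quasilinear phase transitions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Sire and Valdinoci showed that bounded stable solutions of a class of
quasilinear boundary reaction problems in $\R^2\times(0,+\infty)$ are
one-dimensional on every horizontal plane. We give a short,
self-contained proof of this theorem. The geometry of level sets is
replaced by an algebraic identity and one application of Green's
formula. No ellipticity condition, Muckenhoupt condition or product
structure of the diffusion coefficient is needed.
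\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This note is about the symmetry of stable solutions $u=u(y,x)$ of
\begin{equation}\label{pb}
\left\{\begin{array}{ll}
-{\rm div}\,(a(x,|\nabla u|)\nabla u)+g(x,u)=0&\mbox{ in }\HS:=\R^n\times(0,+\infty),\\
-a(x,|\nabla u|)\,u_x=f(u)&\mbox{ on }\R^n\times\{0\}.
\end{array}\right.
\end{equation}
The model cases are the $p$-laplacian, the mean curvature operator and
the extension of the fractional laplacian in~\cite{CS}. Our aim is a
simple proof of the De Giorgi type theorem of Sire and
Valdinoci~\cite[Theorem~1.2]{SV2}.

We work under the following structural assumptions.
\begin{itemize}
\item The function $a:(0,+\infty)^2\to(0,+\infty)$ is measurable in $x$
and $C^1$ in $t$, with
\begin{equation}\label{doub}
t\,|a_t(x,t)|\le C\,a(x,t).
\end{equation}
\item On bounded sets, $g(x,s)$ is measurable, bounded and uniformly
Lipschitz in $s$, and $f$ is Lipschitz.
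\end{itemize}
We write $X=(y,x)$, $B_R^+=B_R\cap\HS$ and $u_j=\partial_ju=u_{y_j}$ for
$j=1,\dots,n$. When their arguments are omitted, $a$ and $a_t$ are
evaluated at $(x,|\nabla u|)$. We set
$$V:=a\nabla u,\qquad
\B:=a\,{\rm Id}+\frac{a_t}{|\nabla u|}\,\nabla u\otimes\nabla u,\qquad
\B[k]:=\B k\cdot k,$$
with $a$, $V$ and $\B$ equal to zero where $\nabla u=0$. The matrix $\B$
has the eigenvalue $a+|\nabla u|a_t$ in the direction of $\nabla u$ and
the eigenvalue $a$ on the orthogonal complement. In particular
$|\B|\le Ca$. We also use the polar decomposition
$$\nabla_yu=\rho\,\nu,\qquad \rho:=|\nabla_yu|,$$
where the unit vector $\nu=(\nu_1,\dots,\nu_n)$ is defined on
$\{\rho>0\}$.

By a \emph{solution} we mean a bounded function $u$, locally Lipschitz in
the open half-space, with boundary values $u(y,0)=\lim_{x\to0^+}u(y,x)$
and with $u_j\in W^{1,1}_{\rm loc}(\HS)$, such that
\begin{equation}\label{reg}
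\rho\in L^\infty(B_R^+),\qquad
|V|+a|\nabla u|^2+a\sum_j|\nabla u_j|^2\in L^1(B_R^+)
\end{equation}
for all $R>0$, and
\begin{equation}\label{weak}
\int_\HS V\cdot\nabla\xi+\int_\HS g(x,u)\,\xi=\int_{\partial\HS}f(u)\,\xi
\end{equation}
for all Lipschitz $\xi$ with bounded support. This regularity is part of
the setting of~\cite{SV2}; see Section~\ref{comments}.

Throughout, $\phi$ is a compactly supported Lipschitz function on
$\R^{n+1}$. Let
$$P_j(\phi):=\int_\HS\partial_j\big(g(x,u)\big)\,u_j\phi^2
-\int_{\partial\HS}\partial_j\big(f(u)\big)\,u_j\phi^2 .$$
A solution is \emph{stable} if
\begin{equation}\label{stab}
Q(\phi):=\int_\HS\B[\nabla(\rho\phi)]+\sum_jP_j(\phi)\ge0
\qquad\mbox{for all }\phi.
\end{equation}
This is the relaxed notion of~\cite{SV2}: the second variation has to be
nonnegative only on functions of the form $|\nabla_yu|\phi$.

Our first statement is an inequality of Poincar\'e type.

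\begin{thm}\label{POIN}
Let $u$ be a stable solution of~\eqref{pb}. Then $\B$ is positive
semidefinite a.e.\ in $\{\rho>0\}$ and, for every $\phi$,
\begin{equation}\label{poin}
\int_{\{\rho>0\}}\phi^2\rho^2\sum_j\B[\nabla\nu_j]\le\int_\HS\rho^2\,\B[\nabla\phi].
\end{equation}
\end{thm}

The second is the symmetry result.

\begin{thm}\label{SYM}
Let $n=2$ and let $u$ be a stable solution of~\eqref{pb}. Suppose that,
for some $p>1$ and some function $\mu$,
\begin{equation}\label{growth}
a(x,t)\le\mu(x)\,t^{p-2}\ \mbox{ for } x,t>0,\qquad
\int_0^R\mu\le CR^p\ \mbox{ for }R\ge1,
\end{equation}
and that, for some nonnegative $\gamma\in L^1((0,+\infty))$,
\begin{equation}\label{sign}
g(x,s)\,s\ge-\gamma(x)\qquad\mbox{for }x>0,\ |s|\le\|u\|_\infty .
\end{equation}
Then $u(y,x)=u_o(\omega(x)\cdot y,x)$ in $\R^3_+$, for suitable
$\omega:(0,+\infty)\to{\rm S}^1$ and $u_o:\R\times[0,+\infty)\to\R$.
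\end{thm}

We check in Section~\ref{comments} that Theorem~\ref{SYM} contains
\cite[Theorem~1.2]{SV2}. Theorem~\ref{POIN} takes the place of the
geometric inequality \cite[Theorem~1.1]{SV2}. When $a$ depends on the
gradient, it yields that inequality only with a smaller weight on the
tangential term. The reason, also explained in Section~\ref{comments}, is
that a mixed term is missing from the computation in~\cite{SV2}.

Symmetry for boundary reactions was first proved in~\cite{CSM}, for
$a=1$, and then in~\cite{SV1,CaS} for weights $a=a(x)$. Another approach,
based on stability under domain deformations, is given in~\cite{SaV}. The
plan of comparing~\eqref{stab} with the differentiated equation, and then
using a capacity argument, comes from \cite{SZ,FSV,SV1,SV2}, and we keep
it. In those papers, and recently in~\cite{ScV}, it is carried out by
means of the curvatures of the level sets. The polar decomposition of the
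gradient was used in~\cite{Far} and, for monotone solutions of boundary
reactions with $a=a(x)$, in~\cite{DGPV}.

The proof in~\cite{SV2} imports four results: a density theorem in
weighted Sobolev spaces, the curvature identity of Sternberg and Zumbrun,
an integral lemma on annuli from~\cite{SV1}, and the analysis of level
sets in \cite[Lemma~2.11]{FSV}. We use none of them. The main new point
is Lemma~\ref{flat}, which deduces the symmetry by splitting a gradient
into curl-free pieces according to its direction. These pieces are
analogous to the entropies of~\cite{DKMO}. The lemma requires no
information on tangential gradients, so that the degeneracy of $\B$ is
harmless. The other devices (oscillating test functions, difference
quotients, a dyadic form of the logarithmic cutoff) are classical.

We use freely the absolute continuity of Sobolev functions on almost
every line, and its following standard consequence (compare
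\cite[Theorem~6.19]{LL}). If $Z\in W^{1,1}_{\rm loc}$ and $\Phi$ is
Lipschitz and $C^1$ away from the origin, then
$\Phi(Z)\in W^{1,1}_{\rm loc}$, the chain rule holds a.e.\ in
$\{Z\ne0\}$, and the derivatives of $Z$ and $\Phi(Z)$ vanish a.e.\ in
$\{Z=0\}$. In particular,
\begin{equation}\label{zero}
\nabla\rho=\nabla u_j=0\qquad\mbox{a.e.\ in }\{\rho=0\}.
\end{equation}

Section~\ref{energy} contains the energy estimate. The two theorems are
proved in Sections~\ref{poincare} and~\ref{symmetry}.

\section{An energy bound}\label{energy}

We first enlarge the class of test functions. Let $\xi$ be bounded, with
bounded support, locally Lipschitz in the open half-space and with a
limit as $x\to0^+$. Then
\begin{equation}\label{test}
\mbox{\eqref{weak} holds for $\xi$ whenever }
\nabla_y\xi\in L^\infty\mbox{ and }V\cdot\nabla\xi\in L^1 .
\end{equation}
To see this, test with the Lipschitz function $\xi(y,\max\{x,\delta\})$
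and let $\delta\to0$. The strip $\{x<\delta\}$ gives no contribution in
the limit, because $V$ and $g(x,u)$ are integrable on bounded sets.

We use the cutoff functions $\zeta_R(X):=\min\{1,(2-|X|/R)^+\}$.

\begin{lemma}\label{EN}
Under the assumptions of Theorem~\ref{SYM}, for $R\ge1$,
\begin{equation}\label{en}
\int_{B_R^+}a|\nabla u|^2\le CR^2 .
\end{equation}
\end{lemma}

\begin{proof}
Let $\zeta:=\zeta_R$, $t:=|\nabla u|$ and $K:=p\|u\|_\infty$. Taking
$\xi=u\zeta^p$ in~\eqref{test} and using~\eqref{sign}, we find
$$\int_{B_{2R}^+}a t^2\zeta^p\le\int_{B_{2R}^+}\frac KR\,a t\,\zeta^{p-1}+CR^2 .$$
Where $t\zeta\ge2K/R$, the integrand on the right is at most
$\frac12at^2\zeta^p$, which is absorbed on the left. Elsewhere it is at
most $\frac KR\mu\,(t\zeta)^{p-1}\le(2K/R)^p\mu$, and
$R^{-p}\int_{B_{2R}^+}\mu\le CR^2$ by~\eqref{growth}.
\end{proof}

\section{The Poincar\'e-type inequality: proof of Theorem~\ref{POIN}}\label{poincare}

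In this section $u$ is a stable solution. The first lemma is Legendre's
necessary condition.

\begin{lemma}\label{LEG}
The matrix $\B$ is positive semidefinite a.e.\ in $\{\rho>0\}$.
\end{lemma}

\begin{proof}
For $k\in\R^{n+1}$,
$$0\le Q\big(\phi\cos(k\cdot X)\big)+Q\big(\phi\sin(k\cdot X)\big)
=Q(\phi)+\int_\HS\phi^2\rho^2\,\B[k].$$
Replacing $k$ by large multiples of itself shows that the last integral
is nonnegative. Since $\phi$ is arbitrary, $\rho^2\B[k]\ge0$ a.e.,
simultaneously for all rational $k$.
\end{proof}

The second lemma says that we may differentiate the equation in $y_j$ and
test it with $u_j\phi^2$. This is immediate for smooth data and
solutions. We verify that~\eqref{reg} is enough.

\begin{lemma}\label{LIN}
For every $\phi$ and $j$,
\begin{equation}\label{lin}
\int_\HS\B\nabla u_j\cdot\nabla(u_j\phi^2)+P_j(\phi)=0 .
\end{equation}
\end{lemma}

\begin{proof}
For $0<h<1$, let $D_hw(X):=(w(X+he_j)-w(X))/h$, and let $M_hw(X)$ be the
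mean of $w$ on the segment $[X,X+he_j]$. We claim that, a.e.,
\begin{equation}\label{dom}
|D_hV|\,\big(|D_hu|+|D_h\nabla u|\big)\le C\,M_hW,\qquad
W:=a\big(|\nabla u|^2+|\nabla u_j|^2\big).
\end{equation}
Assume this for the moment, and subtract~\eqref{weak} from its translate.
By~\eqref{dom}, the argument for~\eqref{test} allows us to test the
difference with $\phi^2D_hu$:
$$\int_\HS\!D_hV\cdot\nabla(\phi^2D_hu)+\int_\HS\!D_h\big(g(x,u)\big)\phi^2D_hu
-\int_{\partial\HS}\!D_h\big(f(u)\big)\phi^2D_hu=0 .$$
As $h\to0$, the last two terms together tend to $P_j(\phi)$, by bounded
convergence. Since $M_hW\to W$ a.e.\ and in $L^1(B_R^+)$, the first
integrand is equi-integrable. It converges a.e.\ to the integrand
in~\eqref{lin}, by the chain rule where $\nabla u\ne0$ and by~\eqref{dom}
where $\nabla u=0$. Thus~\eqref{lin} follows from Vitali's theorem.

We now prove~\eqref{dom}. On almost every line parallel to $e_j$, the map
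$\nabla u$ is locally absolutely continuous, with derivative
$\nabla u_j$. By~\eqref{zero} and Lemma~\ref{LEG}, we may also assume
that this derivative vanishes a.e.\ where $a+|\nabla u|a_t<0$. Then
\begin{equation}\label{mono}
t\mapsto t\,a(x,t)\mbox{ is nondecreasing on the range of $|\nabla u|$ along the line.}
\end{equation}
Otherwise, the range would contain an open interval $I$ on which
$a+ta_t<0$. But $|\nabla u|$ would be locally constant on the preimage of
$I$, and so would take only countably many values in $I$.

Fix a segment $[X,X+he_j]$ of this line, and let $T$ be the maximum of
$|\nabla u|$ on it. We may suppose $T>0$. Let $E$ be the part of the
segment where $|\nabla u|\ge T/2$, and let
$\ell:=\frac1h\int_E|\nabla u_j|$. By~\eqref{doub}, $a$ is comparable to
$A:=a(x,T)$ on $E$. We have $|D_hu|\le T$, and also
$$|D_h\nabla u|\le4\ell,\qquad |D_hV|\le CA\ell .$$
Indeed, if $E$ is the whole segment, these bounds follow by integrating
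$\nabla u_j$ and $\partial_jV=\B\nabla u_j$. If it is not, then
$h\ell\ge T/2$, while $|\nabla u|\le T$ and, by~\eqref{mono}, $|V|\le AT$
on the segment. So the left side of~\eqref{dom} is at most
$CA(\ell T+\ell^2)$, and this is at most $CM_hW$ by the Cauchy--Schwarz
inequality on $E$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{POIN}]
On $\{\rho>0\}$ we have $u_j\phi=(\rho\phi)\nu_j$, with
$\sum_j\nu_j^2=1$ and $\sum_j\nu_j\nabla\nu_j=0$. Expanding
$\sum_j\B[\nabla(u_j\phi)]$ according to these two factorizations gives
$$\sum_j\B\nabla u_j\cdot\nabla(u_j\phi^2)+\rho^2\B[\nabla\phi]
=\B[\nabla(\rho\phi)]+\phi^2\rho^2\sum_j\B[\nabla\nu_j].$$
All terms are integrable, by~\eqref{reg}. Integrating, and
using~\eqref{zero} and~\eqref{lin}, we obtain
$$\int_\HS\rho^2\B[\nabla\phi]
=Q(\phi)+\int_{\{\rho>0\}}\phi^2\rho^2\sum_j\B[\nabla\nu_j].$$
Since $Q(\phi)\ge0$, this and Lemma~\ref{LEG} prove the theorem.
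\end{proof}

\section{One-dimensional symmetry: proof of Theorem~\ref{SYM}}\label{symmetry}

The next lemma does not involve the equation.

\begin{lemma}\label{flat}
Let $v:\R^n\to\R$ be locally Lipschitz, with
$\nabla v\in W^{1,1}_{\rm loc}$, and let $\nu=\nabla v/|\nabla v|$.
Suppose that each $\nabla\nu_j$ is parallel to $\nabla v$ a.e.\ in
$\{\nabla v\ne0\}$. Then $v$ is a function of $\omega\cdot y$ for some
$\omega\in{\rm S}^{n-1}$.
\end{lemma}

\begin{proof}
Let $\chi\ge0$ be smooth on the sphere. The field $\chi(\nu)\nabla v$,
extended by zero, is in $W^{1,1}_{\rm loc}$. Its curl is
$\nabla(\chi(\nu))\wedge\nabla v=0$ a.e.\ in $\{\nabla v\neq0\}$, and its
derivatives vanish a.e.\ elsewhere. It is therefore the gradient of a
locally Lipschitz function.

If the conclusion fails, the essential range of $\nabla v$ contains two
linearly independent vectors $q_1,q_2$. Choose $\chi$ positive at
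$q_i/|q_i|$ and supported close to this point. For $i=1,2$, this gives a
nonconstant function $w_i$ whose gradient lies in an arbitrarily thin
cone around $q_i$. Both gradients are multiples of $\nabla v$, so
$$dw_1\wedge dw_2=0\qquad\mbox{a.e.}$$
After a linear change of variables, depending only on $q_1$ and $q_2$, we
may assume that $\nabla w_i$ lies in the cone of half-angle $30^\circ$
around $e_i$. Then $w_i$ is nondecreasing in every direction within
$60^\circ$ of $e_i$. Composing $w_i$ with an increasing affine function
and truncating, we may also assume that its range is exactly $[0,1]$. If
$n>2$, we use Fubini's theorem to place the origin so that
$dw_1\wedge dw_2=0$ a.e.\ on the $(y_1,y_2)$-plane.

Consider the square $S=[-L,L]^2$ in this plane. As $L\to+\infty$, its
side $\{y_i=\pm L\}$ is seen from any fixed point in directions within
$45^\circ+o(1)$ of $\pm e_i$. Apply this to points where $w_i=1$ and
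$w_i=0$. For large $L$, monotonicity gives $w_i=1$ on the side
$\{y_i=L\}$ and $w_i=0$ on the side $\{y_i=-L\}$. Green's formula for
Lipschitz functions now yields the contradiction
$$0=\int_Sdw_1\wedge dw_2=\oint_{\partial S}w_1\,dw_2=w_2(L,L)-w_2(L,-L)=1.$$
\end{proof}

As in~\cite{SV2}, the symmetry holds in any dimension once the energy
grows at most quadratically.

\begin{thm}\label{AUX}
Let $n\ge2$ and let $u$ be a stable solution of~\eqref{pb}
satisfying~\eqref{en} for all large $R$. Then
$u(y,x)=u_o(\omega(x)\cdot y,x)$ in $\HS$, for suitable
$\omega:(0,+\infty)\to{\rm S}^{n-1}$ and $u_o:\R\times[0,+\infty)\to\R$.
\end{thm}

\begin{proof}
Fix a large $R$ and take $\phi=\frac1N\sum_{k=1}^N\zeta_{2^kR}$
in~\eqref{poin}. Then $\phi=1$ on $B_R$, and the gradients of the
summands are supported in non-overlapping annuli. The integrand on the
left of~\eqref{poin} is nonnegative, so
$$\int_{B_R^+\cap\{\rho>0\}}\rho^2\sum_j\B[\nabla\nu_j]
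\le\frac C{N^2}\sum_{k=1}^N\frac1{(2^kR)^2}\int_{B^+_{2^{k+1}R}}a|\nabla u|^2
\le\frac CN .$$
Letting $N\to+\infty$ and then $R\to+\infty$, we get
$\B[\nabla\nu_j]=0$ a.e.\ in $\{\rho>0\}$. On this set $\B$ is
semidefinite and acts as $a>0$ on the orthogonal complement of
$\nabla u$. Hence $\nabla\nu_j$ is a multiple of $\nabla u$, and so
$\nabla_y\nu_j$ is a multiple of $\nabla_yu$.

By Lemma~\ref{flat}, for almost every $x>0$ there is a unit vector
$\omega(x)$ with
$$u(y,x)=u\big((\omega(x)\cdot y)\,\omega(x),x\big)\qquad\mbox{for all }y .$$
The same then holds for every $x\ge0$, since $u$ is continuous and the
sphere is compact. It remains to set $u_o(s,x):=u(s\,\omega(x),x)$.
\end{proof}

Theorem~\ref{SYM} follows from Lemma~\ref{EN} and Theorem~\ref{AUX}.\qed

\section{Further comments on the assumptions and on inequality~\eqref{poin}}\label{comments}

Nothing in this section is used in the proofs above.

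\subsection{The assumptions}
In \cite[Theorem~1.2]{SV2}, one has $a(x,t)=\mu(x)\mathcal A(t)$ with
$\mu(x)\sim x^\alpha$ and $\alpha\in(-1,1)$. Moreover, either
$\mathcal A$ is bounded, or $\mathcal A(t)\sim t^{p-2}$ with
$p\ge1+\alpha$. In the first case we put $p:=2$. In the second, $p>1$,
because $t\,a(x,t)$ is assumed to tend to $0$ as $t\to0^+$. In both cases
$\int_0^R\mu\le CR^{1+\alpha}\le CR^p$ for $R\ge1$, so~\eqref{growth}
holds with a multiple of $\mu$.

The two alternative hypotheses on $g$ made there give~\eqref{sign}, with
$\gamma(x)=M\sup_{|s|\le M}|g(x,s)|$, where $M=\|u\|_\infty$, and with
$\gamma=0$ respectively.

Our structural assumptions, \eqref{reg} and~\eqref{stab} are hypotheses
of~\cite{SV2}, except for the integrability of $V$. That follows from
$|V|\le\mu+a|\nabla u|^2$, a consequence of~\eqref{growth}. The rest of
our definition of solution spells out conventions used in~\cite{SV2}:
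boundary values are traces; $\nabla u_j$ is a weak gradient; $u$ times a
cutoff is a test function, hence locally Lipschitz in the interior; and
the equation is tested with smooth functions, which is equivalent to
testing with Lipschitz ones because $V$ is integrable.

Thus Theorem~\ref{SYM} contains \cite[Theorem~1.2]{SV2}, including the
singular and degenerate $p$-laplacians.

\subsection{The geometric form of the inequality}
On $\{\rho>0\}$, let $\Pi$ be the orthogonal projection of $\R^n$ onto
$\nu^\perp$. Then $\nabla_L:=\Pi\nabla_y$ is the tangential gradient
along the level sets of $u(\cdot,x)$, and
$\mathcal K:=|\Pi\,D^2_yu\,\Pi|/\rho$ is the length of their second
fundamental form. Since $\rho\,\partial\nu=\Pi\nabla_y\partial u$ for
every partial derivative $\partial$,
$$\rho^2\sum_j\B[\nabla\nu_j]=a\mathcal K^2\rho^2+b_{11}|\nabla_L\rho|^2
+2b_{12}\nabla_L\rho\cdot\nabla_Lu_x+b_{22}|\nabla_Lu_x|^2,$$
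where, with $t=|\nabla u|$,
$$b_{11}=a+\frac{a_t}t\rho^2,\qquad b_{12}=\frac{a_t}t\rho\,u_x,\qquad
b_{22}=a+\frac{a_t}tu_x^2 .$$
Lemma~\ref{LEG} gives $b_{22}\ge a\rho^2/t^2>0$. Completing the square,
we deduce from~\eqref{poin} that
\begin{equation}\label{geo}
\int_{\{\rho>0\}}\phi^2\big(a\mathcal K^2\rho^2+\lambda|\nabla_L\rho|^2\big)
\le\int_\HS\rho^2\B[\nabla\phi],
\end{equation}
with $\lambda=b_{11}-b_{12}^2/b_{22}=a(a+ta_t)/b_{22}\ge0$.

In \cite[Theorem~1.1]{SV2}, inequality~\eqref{geo} is stated for any
$0\le\lambda\le b_{11}$. The two statements agree when $b_{12}=0$, for
instance when $a=a(x)$. In general, the expansion of the quantity
$\mathcal H_2$ in \cite[Section~3]{SV2} omits the term that corresponds
to $b_{12}$, and we do not know whether~\eqref{geo} holds with
$\lambda=b_{11}$. Our proof of Theorem~\ref{SYM} shows that the symmetry
result is not affected.

\end{document}
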